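\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
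\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Spin Glass Universality for Dependent Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for two Gaussian mean-field spin glasses with arbitrarily correlated couplings to have the same free energy on every set of configurations, coupled copies included. The condition is that the covariance matrices of their local fields agree in normalized Hilbert--Schmidt norm. We also characterize when Gaussian coefficients can be replaced by random signs. As a consequence, the Parisi formula holds for locally dependent couplings as long as no two spins have a positive fraction of their couplings correlated.
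\end{abstract}

\maketitle

\section{Introduction}

We determine which correlations in the disorder of a mean-field spin glass are invisible to its free energies. In particular we extend the Parisi formula from independent \cite{Tal02,CH06,Cha05a,SS24} and nearly uncorrelated \cite{NPV14} couplings to models in which every coupling may be strongly dependent on others.

\subsection{Formal statement of results}
Throughout, $\cK=\cK_N$ is either the cube $[-1,1]^N$ or the ball $\{x\in\R^N:\|x\|_2\le\sqrt N\}$. We fix an integer $P\ge1$ and a constant $L\ge1$.

\begin{definition}
A \emph{Hamiltonian} is a random function
\[
H(x)=\sum_{a=1}^m\omega_ah_a(x).
\]
Here the $h_a$ are arbitrary deterministic real polynomials on $\R^N$ of degree at most $P$ with $h_a(0)=0$. The $\omega_a$ are independent with mean $0$ and variance $1$, and $\E e^{u\omega_a}\le e^{Lu^2/2}$ for all $u\in\R$. We call $H$ \emph{Gaussian} or \emph{Rademacher} if the $\omega_a$ are. We write $H^\sg$ for the Gaussian Hamiltonian with the same $h_a$. The \emph{local field covariance} of $H$ is the $N\times N$ matrix
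\[
\sC_H(x,y)=\E\big[\nabla H(x)\nabla H(y)^\top\big].
\]
We say $H$ is \emph{regular} if $\|\sC_H(x,x)\|_\op\le L$ for all $x\in\cK$.
\end{definition}

Since the $h_a$ need not be monomials, centered Gaussian couplings with any covariance are allowed. Regularity is a mean-field normalization. On the ball it is equivalent, up to the value of $L$, to $\E H(x)^2=O(N)$ (see Fact~\ref{fact:polar}). For a probability measure $\mu$ on $\cK$ and $\beta\in(0,\infty)$, the free energy and ground state energy are
\[
F_\beta(H;\mu)=\frac1\beta\log\int e^{\beta H(x)}\,d\mu(x),
\qquad
F_\infty(H;\mu)=\max_{x\in\operatorname{supp}\mu}H(x).
\]

The reference model is the mixed $p$-spin Hamiltonian $G$. It is Gaussian with $\E G(x)G(y)=N\xi(R)$, where $R=\la x,y\ra/N$ and $\xi(R)=\sum_{p=1}^Pb_p^2R^p$. Thus
\[
\sC_G(x,y)=\xi'(R)I+\xi''(R)\,yx^\top/N,
\]
and $G$ is regular once $L\ge\xi'(1)+\xi''(1)$. Let $\mu^\Is$ and $\mu^\Sp$ be the uniform measures on $\{\pm1\}^N$ and on the sphere of radius $\sqrt N$.

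\begin{theorem}[{\cite{Tal06a,Tal06b,Che13,Pan14,AC17,CS17}}]\label{thm:parisi}
For each $\beta\in(0,\infty]$, the sequences $\E F_\beta(G;\mu^\Is)/N$ and $\E F_\beta(G;\mu^\Sp)/N$ converge. Their limits $\Par^\Is(\xi,\beta)$ and $\Par^\Sp(\xi,\beta)$ are given by the Parisi and Crisanti--Sommers variational formulas.
\end{theorem}

We will not need the form of these formulas. We first state our result for a concrete class of models. Fix $p\ge2$, and for centered couplings $J=(J_e)_{e\in[N]^p}$ set
\[
H_J(x)=N^{-(p-1)/2}\sum_{e\in[N]^p}J_e\,x_{e_1}\cdots x_{e_p},
\qquad
\Gamma_{ee'}=\E[J_eJ_{e'}]-1_{e=e'}.
\]
Independent standard Gaussian couplings give $G$ with $\xi(R)=R^p$. Writing $e\ni i$ if $i$ occurs in $e$, we measure the correlation between the couplings of spins $i$ and $j$ (possibly equal) by
\[
r_{ij}=N^{-(p-1)}\sum_{e\ni i,\ e'\ni j}|\Gamma_{ee'}|.
\]
Recall that a graph on $[N]^p$ is a \emph{dependency graph} for $J$ if $(J_e)_{e\in S}$ and $(J_e)_{e\in S'}$ are independent whenever $S,S'$ are disjoint and joined by no edge.

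\begin{theorem}\label{thm:couplings}
Fix $p\ge2$ and $s\ge1$. Suppose that either
\begin{enumerate}
\item[(a)] $J$ is jointly Gaussian and $\sum_{e'}|\Gamma_{ee'}|\le s$ for all $e$, or
\item[(b)] $\E|J_e|^3\le s$ for all $e$, and $J$ has a dependency graph with degrees at most $s$.
\end{enumerate}
Suppose also that
\begin{equation}\label{eq:r-condition}
\lim_{N\to\infty}\frac1N\sum_{i,j=1}^Nr_{ij}^2=0.
\end{equation}
Then $\E F_\beta(H_J;\mu^\Is)/N\to\Par^\Is(R^p,\beta)$ for every $\beta\in(0,\infty]$.
\end{theorem}

In both cases $(r_{ij})$ has bounded row sums, so \eqref{eq:r-condition} holds whenever $\max_{i,j}r_{ij}\to0$. It cannot be dropped (Remark~\ref{rem:twins}).

The closest earlier result we know is due to Nourdin, Peccati and Viens \cite[Section~4]{NPV14}, who treat the case $p=2$ with correlated couplings on Wiener space. For Gaussian couplings, their hypothesis amounts to $\sum_{e,e'}|\Gamma_{ee'}|=o(N^2)$, which is \eqref{eq:r-condition} without the square. It requires a typical coupling to have total correlation $o(1)$ with all the others, and it makes the covariances of $H_J$ and $G$ uniformly close on the cube. Theorem~\ref{thm:couplings} needs neither property. For example, let $N\ge5$ be prime, and take standard Gaussian or sign couplings that are independent apart from the identifications
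\[
J_{i,j}=J_{2i+j,\,-3i-2j}\qquad(\text{indices modulo }N).
\]
Almost every coupling is then equal to another one, and the variance of $H_J$ at $\one=(1,\dots,1)$ is asymptotically doubled. Yet $r_{ij}\le4/N$, so the Parisi formula holds.

Theorem~\ref{thm:couplings} comes from a general criterion. For $k\ge1$ define
\[
\cD_k(H,H')=\frac1N\sup_{A,\psi}\bigg|\E\max_{\mathbf x\in A}\Big(\sum_{j=1}^kH(x^j)+\psi(\mathbf x)\Big)-\E\max_{\mathbf x\in A}\Big(\sum_{j=1}^kH'(x^j)+\psi(\mathbf x)\Big)\bigg|.
\]
The supremum is over finite nonempty $A\subseteq\cK^k$ and functions $\psi:A\to\R$. By Lemma~\ref{lem:gumbel}, $\cD_1$ bounds the difference of expected free energies per spin for all $\beta$ and $\mu$ at once. Taking $k\ge2$ adds the coupled systems used to study chaos and overlap gaps. We compare $\cD_k$ with two local quantities:
\[
\sd(H,H')=\sup_{x,y\in\cK}\frac{\|\sC_H(x,y)-\sC_{H'}(x,y)\|_\HS}{\sqrt N},
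\qquad
\lambda(H)=\sup_{x\in\cK}\frac1N\sum_{a=1}^m\|\nabla h_a(x)\|_2^3.
\]

\begin{theorem}\label{thm:main}
Let $H,H'$ be regular Hamiltonians with $H'$ Gaussian, and let $c=(P+2)^{-2}$. Then for each fixed $k$,
\begin{equation}\label{eq:sufficient}
\cD_k(H^\sg,H')\ll\big(\sd(H,H')+N^{-1}\big)^c,
\qquad
\cD_k(H,H^\sg)\ll\big(\lambda(H)+N^{-1}\big)^c.
\end{equation}
Conversely $\sd(H,H')\ll\cD_2(H,H')^{1/6}$, and if $H$ is Rademacher then $\lambda(H)\ll\cD_2(H,H^\sg)^{1/18}$. In particular, the following hold as $N\to\infty$ for each fixed $k\ge2$.
\begin{enumerate}
\item[(i)] For Gaussian $H$, we have $\cD_k(H,H')\to0$ if and only if $\sd(H,H')\to0$.
\item[(ii)] For Rademacher $H$, we have $\cD_k(H,H')\to0$ if and only if $\sd(H,H')\to0$ and $\lambda(H)\to0$.
\end{enumerate}
\end{theorem}

Thus a regular Gaussian model lies in the universality class of $G$ exactly when $\sC_H(x,y)$ is uniformly within $o(\sqrt N)$ of $\xi'(R)I$ in Hilbert--Schmidt norm.

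We stress that necessity refers to all sets of configurations, and a particular reference measure may need less. For instance, independent sign couplings have $\lambda\to0$ on the cube but not on the ball, as one sees at $x=(\sqrt N,0,\dots,0)$. Their free energy for $\mu^\Sp$ is nevertheless universal by \cite{SS24}, a result that Theorem~\ref{thm:main} does not contain.

For quadratic forms, regularity can be removed at the cost of logarithms.

\begin{theorem}\label{thm:matrix}
Let $N\ge2$, and let $X,X'$ be any centered jointly Gaussian $N\times N$ matrices. Then $H(x)=\la x,Xx\ra$ and $H'(x)=\la x,X'x\ra$ satisfy
\[
\cD_k(H,H')\ll\sd(H,H')^{1/2}\log^{5/4}N.
\]
\end{theorem}

The spectra of random matrices with dependent entries are understood in great generality \cite{SSB05,BBvH23,BDM26}. Those results rest on traces and resolvents, which do not compute maxima over the cube or norms of tensors. For Gaussian tensors with general covariance, the estimates of \cite{Lat06,BGJLR24,Ade25} are upper bounds and do not identify the leading constant. Theorems~\ref{thm:main} and~\ref{thm:matrix} preserve this constant on every index set. Section~\ref{sec:extensions} proves Theorem~\ref{thm:matrix} and gives applications to long-range correlations and to spherical models.

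\subsection{Proof outline}
The usual interpolation fails because the difference $\Delta(x,y)$ of the two covariance kernels can be of order $N$. We show that $\cK$ splits into $e^{o(N)}$ cells, on each of which the function $\Delta(x,\cdot)$ is constant in $x$ up to $o(N)$. Inside a cell the two processes have nearly the same increments, so interpolation applies there. The choice of cell costs only $o(N)$.

Interpolation on subexponentially many pieces was used by Sawhney and Sellke \cite{SS24}, and a related dissection appears in \cite{OT18}. In those works the pieces are defined by the large coordinates of $x$. Here the exceptional configurations depend on the covariance, and they exist even in $\{\pm1\}^N$.

We construct the cells by a statistical argument. Suppose a vector-valued polynomial $f$ changes little in a random direction. Then $f(x)$ can be estimated from a few very noisy copies of $x$. These copies carry only $o(N)$ bits of information, so $f$ takes only $e^{o(N)}$ essentially different values. We apply this principle twice in succession, first to $y\mapsto\nabla_x\Delta(x,y)$ and then to $x\mapsto\Delta(x,\cdot)$. In this order only the mixed derivative $\sC_H-\sC_{H'}$ has to be small, which is why the criterion is sharp. A third application, to $(h_a(x))_a$ in the $\ell^3$ norm, handles non-Gaussian coefficients.

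For the converse, we maximize over a small cube around a pair $(x,y)$. This recovers the expectations of convex functions of $(\nabla H(x),\nabla H(y))$, and suitable test functions detect $\sd$ and $\lambda$.

\subsection{Notation}
We write $a\ll b$ or $a\le O(b)$ if $a\le Cb$, where $C$ depends only on $P,L,k$, and on $p,s$ where these appear. The letter $g$ denotes a standard Gaussian vector. We write $\|\cdot\|_\cK$ for the norm with unit ball $\cK$, and $\|f\|_\infty=\sup_\cK|f|$ for real functions $f$. Note that $[-1,1]^N\subseteq\cK$ and $\|x\|_2\le\sqrt N\|x\|_\cK$. For $\eta\in(0,1]$, the set $\cK$ has an $\eta$-net in $\|\cdot\|_\cK$ of size at most $(3/\eta)^N$. We often use the subgaussian maximal inequality
\begin{equation}\label{eq:maximal}
\E\max_{v\in V}|\la\omega,v\ra|\ll\max_{v\in V}\|v\|_2\sqrt{\log(2|V|)}.
\end{equation}

\section{Decomposition of the configuration space}\label{sec:decomp}

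In this section $f$ is a polynomial of degree at most $P$ from $\R^N$ to a finite-dimensional space with a seminorm $\|\cdot\|$. We write $f(x)=\sum_{q=0}^Pf_q(x,\dots,x)$, where $f_q$ is symmetric and $q$-linear.

\begin{fact}\label{fact:polar}
Let $M=\sup_{x\in\cK/2}\|f(x)\|$. Then $\|f_q(z^1,\dots,z^q)\|\ll M\prod_j\|z^j\|_\cK$ for all $z^j\in\R^N$. Hence for $x,y\in\cK$ we have $\|f(x)\|\ll M$ and
\[
\|f(y)-f(x)\|\ll M\|y-x\|_\cK,
\qquad
\|f(y)-f(x)-Df(x)(y-x)\|\ll M\|y-x\|_\cK^2.
\]
\end{fact}

\begin{proof}
For $x\in\cK$, the coefficients of $u\mapsto f(ux)$ are fixed linear combinations of its values at $P+1$ points of $[0,1/2]$. So $\|f_q(x,\dots,x)\|\ll M$. The first claim follows from the polarization identity and homogeneity. The others follow by expanding each $f_q$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $H$ be regular and $h=(h_a)_{a\le m}$. Then for $x,y\in\cK$,
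\[
\|\sC_H(x,y)\|_\op\le L,\qquad\|h(x)-h(y)\|_2\le\sqrt L\,\|x-y\|_2,\qquad\E\|H\|_\infty\ll N.
\]
\end{lemma}

\begin{proof}
The first two claims follow from $\sC_H(x,y)=Dh(x)^\top Dh(y)$. In particular $\|h(x)\|_2\le\sqrt{LN}$. By Fact~\ref{fact:polar}, there is a constant $\eta>0$ such that $\|H\|_\infty$ is at most twice the maximum of $|H|$ on an $\eta$-net. Now apply \eqref{eq:maximal}.
\end{proof}

The next lemma produces all of our cells. It is a nonlinear dual Sudakov inequality. The proof follows Lata{\l}a's Gaussian shift argument for multilinear forms \cite{Lat06} (see also \cite{Ade25}), with biased signs in place of Gaussian noise on the cube.

\begin{lemma}\label{lem:cover}
Let $\alpha>0$ and suppose $\E\|Df(x)g\|\le\alpha$ for all $x\in\cK$. Then for each $t\in[1,\sqrt N]$ there is a map $\pi:\cK\to\cK$ such that
\[
\log(2|\pi(\cK)|)\ll N/t^2,
\qquad
\sup_{x\in\cK}\|f(x)-f(\pi x)\|\ll t^P\alpha.
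\]
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:polar} to the polynomial $Df$, using the seminorm $T\mapsto\E\|Tg\|$ on linear maps. This gives, for $1\le q\le P$,
\begin{equation}\label{eq:one-slot}
\E\|f_q(z^1,\dots,z^{q-1},g)\|\ll\alpha\prod_{j<q}\|z^j\|_\cK.
\end{equation}

For $x\in\cK$ we define a noisy copy $Z$ of $x$. On the ball, let $Z=x+tg$. On the cube, let the $Z_i\in\{\pm t\}$ be independent with mean $x_i$. In both cases $\E\|Z\|_\cK\le2t$, and every linear map $T$ satisfies
\begin{equation}\label{eq:contraction}
\E\|T(Z-x)\|\le3t\,\E\|Tg\|.
\end{equation}
This is immediate on the ball. On the cube, symmetrization and the contraction principle \cite[Chapter~4]{LT91} bound the left side by $2t\,\E\|T\sigma\|$, with $\sigma$ uniform on $\{\pm1\}^N$. Then \eqref{eq:contraction} follows from $\E\|T\sigma\|\le\sqrt{\pi/2}\,\E\|Tg\|$.

Let $\PP_x$ be the law of $P$ independent noisy copies $Z^1,\dots,Z^P$ of $x$, and consider the estimator $\widehat f=\sum_qf_q(Z^1,\dots,Z^q)$. By telescoping,
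\[
\widehat f-f(x)=\sum_{q=1}^P\sum_{j=1}^qf_q(Z^1,\dots,Z^{j-1},Z^j-x,x,\dots,x).
\]
In each term we condition on $Z^1,\dots,Z^{j-1}$ and use \eqref{eq:contraction} and \eqref{eq:one-slot}. We obtain $\E_x\|\widehat f-f(x)\|\le\delta$, where $\delta=Ct^P\alpha$. So the event $E_x=\{\|\widehat f-f(x)\|\le2\delta\}$ has $\PP_x(E_x)\ge1/2$.

The second moment of $d\PP_x/d\PP_0$ under $\PP_0$ equals $e^{P\|x\|_2^2/t^2}$ on the ball, and $\prod_i(1+x_i^2/t^2)^P$ on the cube. Both are at most $e^{PN/t^2}$. By Cauchy--Schwarz,
\[
\PP_0(E_x)\ge\tfrac14e^{-PN/t^2}.
\]
The events $E_x$ and $E_y$ are disjoint when $\|f(x)-f(y)\|>4\delta$. Hence a maximal subset of $\cK$ whose images have pairwise distances greater than $4\delta$ has at most $4e^{PN/t^2}$ elements. Let $\pi x$ be an element of this set with $\|f(x)-f(\pi x)\|\le4\delta$.
\end{proof}

\section{Gaussian interpolation and Lindeberg exchange}\label{sec:interp}

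In this section $A$ is a finite nonempty set and $\psi:A\to\R$ is arbitrary.

\subsection{Gaussian interpolation across scales}
We need a chained form of Chatterjee's error bound for the Sudakov--Fernique inequality \cite{Cha05b}. It comes from smoothing the maximum with a different temperature at each scale.

\begin{lemma}\label{lem:chain}
Let $(X_x)_{x\in A}$ and $(Y_x)_{x\in A}$ be centered Gaussian vectors, and set
\[
\rho(x,y)=\big|\E(X_x-X_y)^2-\E(Y_x-Y_y)^2\big|^{1/2}.
\]
Let $\cN(u)$ be the least size of a partition of $A$ such that $\rho\le u$ within each part. Then
\[
\big|\E\max_A(X+\psi)-\E\max_A(Y+\psi)\big|\le6\int_0^\infty\sqrt{\log\cN(u)}\,du.
\]
\end{lemma}

\begin{proof}
Let $u_j=2^{-j}\max\rho$ and $\cP_0=\{A\}$. Let $\cP_j$ be the common refinement of $\cP_{j-1}$ with an optimal partition at scale $u_j$. Stop at a level $n$ where $\rho$ vanishes within every cell, and let $\cP_{n+1}$ consist of singletons. Each cell of $\cP_{j-1}$ has at most $n_j$ children in $\cP_j$, where $n_j=\cN(u_j)$ for $j\le n$ and $n_{n+1}=|A|$.

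Given $\beta_1,\dots,\beta_{n+1}>0$, we define functions of $z\in\R^A$ from the last level upward. Set $\Phi_{\{x\}}=z_x+\psi(x)$ on $\cP_{n+1}$, and
\[
\Phi_S=\frac1{\beta_j}\log\sum_{S'\text{ child of }S}e^{\beta_j\Phi_{S'}},\qquad S\in\cP_{j-1}.
\]
The function $\Phi$ at the root satisfies $0\le\Phi(z)-\max_A(z+\psi)\le\sum_j\beta_j^{-1}\log n_j$.

Each gradient $\nu_S=\nabla\Phi_S$ is a probability vector supported on $S$. With the probability weights $w_{S'}\propto e^{\beta_j\Phi_{S'}}$ on the children of $S$,
\[
\nabla^2\Phi_S=\sum_{S'}w_{S'}\nabla^2\Phi_{S'}+\frac{\beta_j}2\sum_{S',S''}w_{S'}w_{S''}(\nu_{S'}-\nu_{S''})(\nu_{S'}-\nu_{S''})^\top.
\]
Let $\Delta$ be the difference of the covariance matrices of $X$ and $Y$. The vector $v=\nu_{S'}-\nu_{S''}$ is supported on $S$, sums to zero, and has $\|v\|_1\le2$. Therefore
\[
|\la v,\Delta v\ra|=\frac12\Big|\sum_{x,y\in S}v_xv_y(\Delta_{xx}-2\Delta_{xy}+\Delta_{yy})\Big|\le2\max_{S\times S}\rho^2.
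\]
By induction on the level, $|\tr(\Delta\nabla^2\Phi)|\le\sum_{j\le n}\beta_ju_{j-1}^2$ everywhere. Taking $X,Y$ independent, Gaussian integration by parts gives
\[
|\E\Phi(X)-\E\Phi(Y)|=\frac12\bigg|\int_0^1\E\tr\big(\Delta\nabla^2\Phi(\sqrt u\,X+\sqrt{1-u}\,Y)\big)\,du\bigg|\le\frac12\sum_{j\le n}\beta_ju_{j-1}^2.
\]
Let $\beta_{n+1}\to\infty$ and optimize the other $\beta_j$. The total error is at most $\sum_{j\le n}u_{j-1}\sqrt{2\log\cN(u_j)}$. Since $u_{j-1}=4(u_j-u_{j+1})$ and $\cN$ is nonincreasing, the claim follows.
\end{proof}

\subsection{Lindeberg exchange}
Bounds of the following type appear in \cite{Tal02,Sha23}. What matters for us is that the $\ell^3$ norm is taken before the maximum over $x$.

\begin{lemma}\label{lem:exchange}
Let $v:A\to\R^m$ satisfy $\|v(x)\|_3\le\delta$ for all $x$, and let $\ell=\log(2|A|)$. Then
\[
\big|\E\max_A(\la\omega,v\ra+\psi)-\E\max_A(\la g,v\ra+\psi)\big|\ll\delta\,\ell^{2/3}.
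\]
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Let $\beta=\ell^{1/3}/\delta$ and $v'_a=v_a1_{|v_a|\le1/\beta}$. Then $\|v-v'\|_2^2\le\beta\delta^3$. By \eqref{eq:maximal}, replacing $v$ by $v'$ costs $O(\sqrt{\beta\delta^3\ell})$. Replacing the maximum by
\[
\phi(z)=\frac1\beta\log\sum_{x\in A}e^{\beta(\la z,v'(x)\ra+\psi(x))}
\]
costs at most $\ell/\beta$. Let $M_a(z)$ be the average of $|v'_a|^3$ under the associated Gibbs measure. Then $|\partial_a^3\phi|\le8\beta^2M_a$ and $\sum_aM_a\le\delta^3$. Because of the truncation, changing $z_a$ by $b$ changes $M_a(z)$ by a factor of at most $e^{2|b|}$.

Take $g$ independent of $\omega$. For $u\in(0,1)$ set $z=\sqrt u\,\omega+\sqrt{1-u}\,g$ and $w=\omega/\sqrt u-g/\sqrt{1-u}$, so that
\[
\frac{d}{du}\E\phi(z)=\frac12\sum_a\E[w_a\partial_a\phi(z)].
\]
Let $z^a$ be $z$ with its $a$-th coordinate set to zero. It is independent of $(z_a,w_a)$, and $\E w_a=\E w_az_a=0$. Expanding $\partial_a\phi$ to first order around $z^a$ gives
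\[
|\E[w_a\partial_a\phi(z)]|\ll\beta^2\,\E\big[|w_a|z_a^2e^{2|z_a|}\big]\,\E M_a(z^a)\ll\frac{\beta^2}{\sqrt{u(1-u)}}\,\E M_a(z^a).
\]
Moreover $\E M_a(z)\ge\E e^{-2|z_a|}\,\E M_a(z^a)\ge e^{-2}\,\E M_a(z^a)$ by Jensen's inequality. Summing over $a$ and integrating in $u$ gives $|\E\phi(\omega)-\E\phi(g)|\ll\beta^2\delta^3$. With our choice of $\beta$, all three errors are $O(\delta\ell^{2/3})$.
\end{proof}

\section{Universality from local fields}\label{sec:sufficient}

We now prove \eqref{eq:sufficient}, and we first reduce to $k=1$. The function $\sum_{j\le k}H(x^j)$ is a Hamiltonian on $\R^{kN}$, whose local field covariance has blocks $\sC_H(x^i,y^j)$. Also $\cK_N^k\subseteq\cK_{kN}\subseteq(\sqrt k\,\cK_N)^k$. By Fact~\ref{fact:polar}, applied in each variable, passing to $\cK_{kN}$ increases $L$, $\sd$ and $\lambda$ by at most constant factors. The same reduction applies to Theorem~\ref{thm:matrix}.

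\subsection{Changing the covariance}
For Gaussian $H,H'$ we write
\[
\Delta(x,y)=\E H(x)H(y)-\E H'(x)H'(y),\qquad f(x)=\Delta(x,\cdot).
\]
We regard $f$ as a polynomial taking values in the polynomials of degree at most $P$, with the norm $\|\cdot\|_\infty$. The function $\rho$ of Lemma~\ref{lem:chain} satisfies
\begin{equation}\label{eq:rho-f}
\rho(x,y)^2=|\Delta(x,x)-2\Delta(x,y)+\Delta(y,y)|\le2\|f(x)-f(y)\|_\infty.
\end{equation}
For fixed $x$, let $\Psi_x(y)=\nabla_x\Delta(x,y)\in\R^N$. Then $\Psi_x(0)=0$, and
\begin{equation}\label{eq:Psi}
D\Psi_x(y)=\sC_H(x,y)-\sC_{H'}(x,y),
\qquad
\|Df(x)g\|_\infty=\sup_{y\in\cK}|\la g,\Psi_x(y)\ra|.
\end{equation}

\begin{proposition}\label{prop:gaussian}
Let $H,H'$ be regular and Gaussian, and let $\eps=\sd(H,H')+N^{-1}$. Then $\cD_1(H,H')\ll\eps^c$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:apriori} gives $\cD_1\ll1$, so we may assume $\eps\le1$. Fix $x\in\cK$. By \eqref{eq:Psi}, each $y\in\cK$ satisfies
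\[
\|\Psi_x(y)\|_2\le2L\sqrt N,\qquad\E\|D\Psi_x(y)g\|_2\le\eps\sqrt N.
\]
Apply Lemma~\ref{lem:cover} to $\Psi_x$ with the Euclidean norm and parameter $t_1=\eps^{-1/(P+1)}$. We treat the centers by \eqref{eq:maximal} and the remainders by Cauchy--Schwarz, and find
\[
\E\|Df(x)g\|_\infty\ll\sqrt N\cdot\frac{\sqrt N}{t_1}+\sqrt N\cdot t_1^P\eps\sqrt N\ll N\eps^{1/(P+1)}.
\]

This bound is uniform in $x$. So we may apply Lemma~\ref{lem:cover} to $f$, with parameter $t=\eps^{-1/((P+1)(P+2))}$. Since $t^P\eps^{1/(P+1)}=t^{-2}$, it follows from \eqref{eq:rho-f} that $\rho\le C\sqrt N/t$ within each fiber of $\pi$. Hence for every finite $A\subseteq\cK$,
\[
\log\cN(u)\ll N/t^2\qquad\text{for }u\ge C\sqrt N/t.
\]

Lemma~\ref{lem:apriori} also gives $\rho(x,y)\le\sqrt L\,\|x-y\|_2$. Thus $\cN(u)=1$ for $u\ge2\sqrt{LN}$, and $\log\cN(u)\le N\log(6\sqrt{LN}/u)$ for smaller $u$. We split the integral in Lemma~\ref{lem:chain} at $C\sqrt N/t$ and obtain
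\[
\cD_1(H,H')\ll\frac{\sqrt{\log(3t)}}t+\frac1t\ll t^{-(P+1)/(P+2)}=\eps^c.\qedhere
\]
\end{proof}

\subsection{Changing the coefficients}

\begin{proposition}\label{prop:coefficients}
Let $H$ be regular, and let $\eps=\lambda(H)+N^{-1}$. Then $\cD_1(H,H^\sg)\ll\eps^c$.
\end{proposition}

\begin{proof}
Again assume $\eps\le1$, and let $t=\eps^{-1/(3P+3)}$. Move each point of $A$ to the nearest point of a $(1/t)$-net of $\cK$, keeping the largest value of $\psi$ when points merge. By Fact~\ref{fact:polar} and Lemma~\ref{lem:apriori}, both expected maxima change by $O(N/t)$. So we may assume $\log(2|A|)\ll N\log(3t)$.

For $x\in\cK$, the polynomial $h=(h_a)_a$ satisfies
\[
\E\|Dh(x)g\|_3\le\Big(\sum_a\E|\la\nabla h_a(x),g\ra|^3\Big)^{1/3}\ll(\eps N)^{1/3}.
\]
Let $\pi$ be given by Lemma~\ref{lem:cover} for $h$ and the $\ell^3$ norm, and set $v(x)=h(x)-h(\pi x)$. Then
\[
H(x)=H(\pi x)+\la\omega,v(x)\ra,\qquad\|v(x)\|_3\ll t^P(\eps N)^{1/3}=N^{1/3}/t.
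\]
By \eqref{eq:maximal} we have $\E\max_x|H(\pi x)|\ll N/t$, and likewise for $H^\sg$. Lemma~\ref{lem:exchange} applied to $v$ now gives
\[
\cD_1(H,H^\sg)\ll\frac{\log^{2/3}(3t)}t\ll\eps^{1/(3P+4)}\le\eps^c.\qedhere
\]
\end{proof}

Since $\sC_H=\sC_{H^\sg}$, these two propositions prove \eqref{eq:sufficient}.

\section{Finishing the proof}\label{sec:finish}

\subsection{Necessity of the local conditions}
The next lemma turns a bound on ground states into a bound on local fields.

\begin{lemma}\label{lem:test}
Let $H,H'$ be any regular Hamiltonians, and suppose $\cD_2(H,H')\le\delta$ with $\delta\in(0,1]$. For $x,y\in\cK/2$ set
\[
Z=(\nabla H(x),\nabla H(y)),\qquad Z'=(\nabla H'(x),\nabla H'(y)).
\]
Let $\varphi:\R^{2N}\to\R$ be smooth with $I\preceq\nabla^2\varphi\preceq3I$, and suppose $\E|\partial_i\varphi(Z')|^4\ll1$ for all $i$. Then
\[
\E\varphi(Z')-\E\varphi(Z)\le O(N\delta^{1/3}).
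\]
\end{lemma}

\begin{proof}
Let $\varphi^*$ be the convex conjugate of $\varphi$, let $M=\delta^{-1/6}$ and $U=[-M,M]^{2N}$, and define
\[
\varphi_M(z)=\max_{u\in U}\big(\la u,z\ra-\varphi^*(u)\big).
\]
The function being maximized has $1$-Lipschitz gradient. Its unconstrained maximum is $\varphi(z)$, attained at $u=\nabla\varphi(z)$. Therefore
\begin{equation}\label{eq:phi-M}
0\le\varphi(z)-\varphi_M(z)\le\tfrac12\operatorname{dist}(\nabla\varphi(z),U)^2\le M^{-2}\sum_i|\partial_i\varphi(z)|^4.
\end{equation}

Let $\theta=\sqrt\delta/(2M)$ and $A=(x,y)+\theta U\subseteq\cK^2$, and give the point $(x,y)+\theta u$ the weight $\psi=-\theta\varphi^*(u)$. The bound defining $\cD_2$ applies to this $A$, by monotone convergence along finite subsets with dense union. By Fact~\ref{fact:polar}, the corresponding maximum for $H$ is within $O(\delta\|H\|_\infty)$ of
\[
H(x)+H(y)+\theta\varphi_M(Z).
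\]
The same holds for $H'$. Both Hamiltonians are centered, so Lemma~\ref{lem:apriori} gives
\[
|\E\varphi_M(Z')-\E\varphi_M(Z)|\ll N\delta/\theta\ll N\delta^{1/3}.
\]
By \eqref{eq:phi-M}, $\E\varphi(Z')\le\E\varphi_M(Z')+O(N\delta^{1/3})$ and $\E\varphi_M(Z)\le\E\varphi(Z)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove the converse bounds. Regularity gives $\sd\ll1$ and $\lambda\ll1$. So in each bound we may assume $\cD_2<1$, and we let $\delta\in(0,1]$ be any upper bound for $\cD_2$.

For an orthogonal matrix $O$ and $z=(z^1,z^2)$, consider $\varphi_\pm(z)=\|z\|_2^2\pm\la z^1,Oz^2\ra$. Each $\partial_i\varphi_\pm(Z)$ has the form $\la\omega,v\ra$ with $\|v\|_2\ll1$, so it has bounded fourth moment. The same is true for $Z'$. Apply Lemma~\ref{lem:test} to both functions, with $H,H'$ in both orders, and subtract. This yields
\[
\big|\tr\big(O^\top(\sC_H(x,y)-\sC_{H'}(x,y))\big)\big|\ll N\delta^{1/3}.
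\]
Maximizing over $O$ bounds the trace norm of $\sC_H(x,y)-\sC_{H'}(x,y)$. Its operator norm is at most $2L$, so its Hilbert--Schmidt norm is $O(\sqrt N\delta^{1/6})$. Fact~\ref{fact:polar}, in $x$ and then in $y$, extends this from $\cK/2$ to $\cK$. Thus $\sd(H,H')\ll\delta^{1/6}$.

Now let $H$ be Rademacher, and use Lemma~\ref{lem:test} with $H^\sg$ in place of $H'$ and $y=x$. Write $u_a=\nabla h_a(x)$, so that $\sum_au_au_a^\top\preceq LI$, and take
\[
\varphi(z)=\|z\|_2^2+\sum_b\cos\big(\la u_b,z^1\ra/L\big).
\]
Then $I\preceq\nabla^2\varphi\preceq3I$. Each $\partial_i\varphi$ is odd and $3$-Lipschitz, and $Z'$ is a centered Gaussian vector with covariance at most $2LI$. So Gaussian concentration gives the fourth moment hypothesis.

Set $M_{ab}=\la u_a,u_b\ra/L$, and note that $\sum_aM_{ab}^2\le1$. We have $\E\|Z\|_2^2=\E\|Z'\|_2^2$, and $0\le\cos u\le e^{-u^2/2-u^4/12}$ for $|u|\le1$. Hence
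\[
\E\varphi(Z')-\E\varphi(Z)=\sum_b\Big(e^{-\sum_aM_{ab}^2/2}-\prod_a\cos M_{ab}\Big)\ge e^{-1/2}\sum_b\big(1-e^{-M_{bb}^4/12}\big).
\]
It follows that $\sum_b\|u_b\|_2^8\ll N\delta^{1/3}$. Since $\sum_b\|u_b\|_2^2\le LN$, H\"older's inequality gives
\[
\sum_b\|u_b\|_2^3\le\Big(\sum_b\|u_b\|_2^2\Big)^{5/6}\Big(\sum_b\|u_b\|_2^8\Big)^{1/6}\ll N\delta^{1/18}.
\]
Fact~\ref{fact:polar}, with the norm $(\sum_b\|u_b\|_2^3)^{1/3}$, extends this to all $x\in\cK$. Thus $\lambda(H)\ll\delta^{1/18}$.

Statement (i) and sufficiency in (ii) follow at once. For necessity in (ii), suppose $\cD_k(H,H')\to0$. Then $\cD_2(H,H')\to0$, as one sees by fixing the other copies at $0$, and so $\sd(H,H')\to0$. By \eqref{eq:sufficient} and the triangle inequality, $\cD_2(H,H^\sg)\to0$. Hence $\lambda(H)\to0$.
\end{proof}

\subsection{Universality at every temperature}

\begin{lemma}\label{lem:gumbel}
For any Hamiltonians $H,H'$, probability measure $\mu$ on $\cK$ and $\beta\in(0,\infty]$,
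\[
|\E F_\beta(H;\mu)-\E F_\beta(H';\mu)|\le N\cD_1(H,H').
\]
\end{lemma}

\begin{proof}
For fixed $N$, both Hamiltonians have integrable Lipschitz constants on $\cK$. By pushing $\mu$ forward to fine nets of its support, we may assume the support is finite. The case $\beta=\infty$ is then immediate. For $\beta<\infty$, let $(\Xi_x)$ be independent standard Gumbel variables, shifted to have mean zero. By max-stability,
\[
F_\beta(H;\mu)=\E_\Xi\max_{x\in\operatorname{supp}\mu}\Big(H(x)+\frac{\log\mu(\{x\})+\Xi_x}\beta\Big).
\]
Now apply the definition of $\cD_1$ conditionally on $\Xi$.
\end{proof}

\subsection{The Parisi formula for dependent couplings}

\begin{proof}[Proof of Theorem~\ref{thm:couplings}]
We work on the cube with $P=p$, and begin with case (a). The derivative of $x_{e_1}\cdots x_{e_p}$ in $x_i$ vanishes unless $e\ni i$, and it is at most $p$ in absolute value. Hence
\begin{equation}\label{eq:entrywise}
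\big|\big(\sC_{H_J}(x,y)-\sC_G(x,y)\big)_{ij}\big|\le p^2r_{ij},
\qquad
\sd(H_J,G)^2\le\frac{p^4}N\sum_{i,j}r_{ij}^2.
\end{equation}
The symmetric matrix $(r_{ij})$ has row sums at most $p^2s$. So $H_J$ is regular for some $L=L(p,s)$. The result follows from Theorem~\ref{thm:main}, Lemma~\ref{lem:gumbel} and Theorem~\ref{thm:parisi}.

In case (b), let $J'$ be an independent centered Gaussian array with the same covariance as $J$. It satisfies (a) with a larger constant, and the given graph is a dependency graph for the pairs $(J_e,J'_e)$. We compare $J$ with $J'$ by the usual expansion over dependency neighborhoods. Fix $\beta<\infty$ and let $\phi(z)=F_\beta(H_z;\mu^\Is)$. Its third partial derivatives are $O(\kappa)$, where $\kappa=\beta^2N^{-3(p-1)/2}$.

Set $z=\sqrt u\,J+\sqrt{1-u}\,J'$ and $w=J/\sqrt u-J'/\sqrt{1-u}$. Let $U_e$ be the closed neighborhood of $e$. Let $z^e$ and $z^{e,e'}$ be obtained from $z$ by zeroing the coordinates in $U_e$ and in $U_e\cup U_{e'}$ respectively. Let $S_e$ be the sum of $|z_{e''}|$ over all $e''$ within distance two of $e$. Taylor's theorem gives
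\[
\Big|\partial_e\phi(z)-\partial_e\phi(z^e)-\sum_{e'\in U_e}z_{e'}\,\partial_e\partial_{e'}\phi(z^{e,e'})\Big|\ll\kappa S_e^2.
\]
Here $z^e$ is independent of $w_e$, and $z^{e,e'}$ is independent of $(w_e,z_{e'})$. Also $\E w_e=\E w_ez_{e'}=0$. By H\"older's inequality,
\[
|\E[w_e\partial_e\phi(z)]|\ll\kappa\,\E\big[|w_e|S_e^2\big]\ll\frac{\kappa}{\sqrt{u(1-u)}}.
\]
Summing over $e$ and integrating in $u$ gives $|\E\phi(J)-\E\phi(J')|\ll N^p\kappa\le\beta^2\sqrt N$. This proves the claim for finite $\beta$. The case $\beta=\infty$ follows because $0\le F_\infty-F_\beta\le N\log(2)/\beta$ for the measure $\mu^\Is$.
\end{proof}

\begin{remark}\label{rem:twins}
Let $N$ be even and $J_{ij}=g_{\lceil i/2\rceil,\lceil j/2\rceil}$, so that spins come in pairs with identical couplings. Both (a) and (b) hold, but \eqref{eq:r-condition} fails. On configurations where paired spins agree, $H_J$ is $2\sqrt2$ times the model $G$ on $N/2$ spins. So its ground state energy exceeds the Parisi value by a factor of at least $\sqrt2-o(1)$.

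More generally, suppose (a) holds and $\Gamma$ has nonnegative entries. At $x=y=\one$, the entries in \eqref{eq:entrywise} are then at least $r_{ij}$. By Theorem~\ref{thm:main}, \eqref{eq:r-condition} is therefore equivalent to $\cD_2(H_J,G)\to0$ on the cube.
\end{remark}

\section{Extensions}\label{sec:extensions}

\subsection{Arbitrary Gaussian matrices}
We use two standard facts. The noncommutative Khintchine inequality \cite[Theorem~4.1.1]{Tro15} states that a centered Gaussian symmetric $N\times N$ matrix $V$ with $N\ge2$ satisfies
\[
\E\|V\|_\op\ll\|\E V^2\|_\op^{1/2}\sqrt{\log N}.
\]
The $\pi/2$ theorem \cite{Nes98}, combined with semidefinite duality, states that for each $M\succeq0$ there is a diagonal $\Lambda\succeq M$ with
\[
\tr\Lambda\le\frac\pi2\max_{y\in[-1,1]^N}\la y,My\ra.
\]

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
We may take $k=1$. Let $\eps>\sd(H,H')$, and use the notation of Section~\ref{sec:sufficient} with $P=2$. Fix $x\in\cK$. Since $\Psi_x$ is a homogeneous quadratic, we can write $\la g,\Psi_x(y)\ra=\la y,Wy\ra$, where $W$ is symmetric and linear in $g$. Differentiating gives $2Wy=D\Psi_x(y)^\top g$. By \eqref{eq:Psi},
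\[
\la y,\E[W^2]y\ra\le\eps^2N/4\qquad\text{for all }y\in\cK.
\]
Hence there is a diagonal matrix $\Lambda$ such that
\[
\Lambda\succeq\E W^2,\qquad\Lambda\succeq\eps^2I,\qquad\sup_{y\in\cK}\la y,\Lambda y\ra\le2\eps^2N.
\]
On the ball take $\Lambda=\eps^2I$. On the cube, add $\eps^2I$ to the matrix from the $\pi/2$ theorem.

The matrix $V=\Lambda^{-1/2}W\Lambda^{-1/2}$ satisfies $\E V^2\preceq\eps^{-2}\Lambda^{-1/2}\E[W^2]\Lambda^{-1/2}\preceq\eps^{-2}I$. Therefore
\[
\E\|Df(x)g\|_\infty\le2\eps^2N\,\E\|V\|_\op\ll\eps N\sqrt{\log N}.
\]
Let $u_0=C\sqrt{\eps N}\log^{1/4}N$ with $C$ large. Lemma~\ref{lem:cover} and \eqref{eq:rho-f} now give
\[
\log\cN(tu_0)\ll N/t^2\qquad\text{for all }t\in[1,\sqrt N].
\]

For the remaining scales, we integrate the mixed derivative of $\Delta$ along the segment from $x$ to $y$ in both variables. This gives $\rho(x,y)^2\le\eps\sqrt N\,\|x-y\|_2^2$. So with $u_1=2\sqrt\eps N^{3/4}$, we have $\cN(u)=1$ for $u\ge u_1$, and $\log\cN(u)\le N\log(3u_1/u)$ for $u<u_1$. Since $u_1\le\sqrt N\,u_0$,
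\[
\int_0^\infty\sqrt{\log\cN(u)}\,du\ll u_0\sqrt{N\log N}+u_0\sqrt N\int_1^{\sqrt N}\frac{dt}t\ll N\sqrt\eps\,\log^{5/4}N.
\]
Apply Lemma~\ref{lem:chain} and let $\eps\downarrow\sd(H,H')$.
\end{proof}

The bound \eqref{eq:entrywise} did not use the row sums of $\Gamma$. So for the Sherrington--Kirkpatrick model, we can allow each coupling to be correlated with many others.

\begin{corollary}
Let $p=2$ and let $J$ be centered and jointly Gaussian, with $N^{-1}\sum_{i,j}r_{ij}^2=o(\log^{-5}N)$. Then the conclusion of Theorem~\ref{thm:couplings} holds.
\end{corollary}

\begin{proof}
Combine \eqref{eq:entrywise}, Theorem~\ref{thm:matrix}, Lemma~\ref{lem:gumbel} and Theorem~\ref{thm:parisi}.
\end{proof}

For example, the total correlation $Nr_{ij}$ between the couplings of two spins may be as large as $\sqrt N/\log^3N$ for every pair. The hypothesis $\sum_{e,e'}|\Gamma_{ee'}|=o(N^2)$ requires it to be $o(1)$ on average.

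\subsection{Spherical models}
Let $p$ be even. A \emph{slice} is a subset of $[N]^p$ obtained by fixing the values of $p/2$ coordinates. For $p=2$ the slices are the rows and columns. Define
\[
n(\Gamma)=\max_{\text{slices }S,S'}\ \sum_{e\in S,\ e'\in S'}|\Gamma_{ee'}|.
\]

\begin{corollary}\label{cor:sphere}
Let $p$ be even and let $J$ be centered and jointly Gaussian. Suppose either that $\|\Gamma\|_\op$ is bounded and $n(\Gamma)=o(\sqrt N)$, or that $p=2$ and $n(\Gamma)=o(\sqrt N/\log^{5/2}N)$. Then $\cD_k(H_J,G)\to0$ on the ball for each $k$. In particular, for all $\beta\in(0,\infty]$,
\[
\E F_\beta(H_J;\mu^\Sp)/N\to\Par^\Sp(R^p,\beta).
\]
\end{corollary}

\begin{proof}
Let $\|B\|_\HS=1$, and let $x,y$ lie in the ball. The inner product of $B$ with $\sC_{H_J}(x,y)-\sC_G(x,y)$ is
\[
N^{-(p-1)}\sum_{a,b=1}^p\ \sum_{e,e'}\Gamma_{ee'}B_{e_ae'_b}\prod_{j\ne a}x_{e_j}\prod_{j\ne b}y_{e'_j}.
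\]
Given $a,b$, choose subsets $T\ni a$ and $T'\ni b$ of $[p]$ of size $p/2$. Regard $\Gamma$ as a matrix with rows indexed by $(e_T,e'_{T'})$ and columns indexed by the remaining coordinates. Its absolute row and column sums are at most $n(\Gamma)$, and hence so is its operator norm. The inner sum evaluates this matrix on two vectors of norms at most $N^{(p-2)/2}$ and $N^{p/2}$. Thus
\[
\sd(H_J,G)\le p^2n(\Gamma)/\sqrt N.
\]
In the first case $\sC_{H_J}(x,x)\preceq(1+\|\Gamma\|_\op)\,\sC_G(x,x)$, so $H_J$ is regular and Theorem~\ref{thm:main} applies. In the second case we use Theorem~\ref{thm:matrix}. The last claim follows from Lemma~\ref{lem:gumbel} and Theorem~\ref{thm:parisi}.
\end{proof}

\begin{remark}
The threshold $\sqrt N$ is sharp for the first conclusion. Let $p=2$, and let $N$ be a power of two. Let $B$ be a symmetric orthogonal matrix with entries $\pm N^{-1/2}$, and take $\Gamma_{(i,j),(i',j')}=B_{ii'}/N$. Then $\|\Gamma\|_\op=1$, so $I+\Gamma$ is the covariance of a regular Gaussian model, and $n(\Gamma)=\sqrt N$. With $\Pi=\one\one^\top/N$, a direct computation gives
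\[
\sC_{H_J}(\one,\one)-\sC_G(\one,\one)=(I+\Pi)B(I+\Pi).
\]
Hence $\sd(H_J,G)\ge1-3/\sqrt N$. By Theorem~\ref{thm:main}, $\cD_2(H_J,G)$ stays bounded away from zero on both the ball and the cube.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ade25}
I.~Aden-Ali, \emph{On the injective norm of sums of random tensors and the moments of Gaussian chaoses}, arXiv:2503.10580.

\bibitem{AC17}
A.~Auffinger and W.-K.~Chen, \emph{Parisi formula for the ground state energy in the mixed $p$-spin model}, Ann. Probab. \textbf{45} (2017).

\bibitem{BBvH23}
A.~S.~Bandeira, M.~T.~Boedihardjo, and R.~van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. \textbf{234} (2023).

\bibitem{BGJLR24}
A.~S.~Bandeira, S.~Gopi, H.~Jiang, K.~Lucca, and T.~Rothvoss, \emph{A geometric perspective on the injective norm of sums of random tensors}, arXiv:2411.10633.

\bibitem{BDM26}
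M.~Banna, I.-M.~Dabo, and F.~Merlev\`ede, \emph{Spectral universality for matrices with non-linear correlated entries}, arXiv:2609.39793.

\bibitem{CH06}
P.~Carmona and Y.~Hu, \emph{Universality in Sherrington--Kirkpatrick's spin glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006).

\bibitem{Cha05a}
S.~Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213.

\bibitem{Cha05b}
S.~Chatterjee, \emph{An error bound in the Sudakov--Fernique inequality}, arXiv:math/0510424.

\bibitem{Che13}
W.-K.~Chen, \emph{The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models}, Electron. J. Probab. \textbf{18} (2013).

\bibitem{CS17}
W.-K.~Chen and A.~Sen, \emph{Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models}, Comm. Math. Phys. \textbf{350} (2017).

\bibitem{Lat06}
R.~Lata{\l}a, \emph{Estimates of moments and tails of Gaussian chaoses}, Ann. Probab. \textbf{34} (2006).

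\bibitem{LT91}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{Nes98}
Yu.~Nesterov, \emph{Semidefinite relaxation and nonconvex quadratic optimization}, Optim. Methods Softw. \textbf{9} (1998).

\bibitem{NPV14}
I.~Nourdin, G.~Peccati, and F.~Viens, \emph{Comparison inequalities on Wiener space}, Stochastic Process. Appl. \textbf{124} (2014); arXiv:1306.2430.

\bibitem{OT18}
S.~Oymak and J.~A.~Tropp, \emph{Universality laws for randomized dimension reduction, with applications}, Inf. Inference \textbf{7} (2018).

\bibitem{Pan14}
D.~Panchenko, \emph{The Parisi formula for mixed $p$-spin models}, Ann. Probab. \textbf{42} (2014).

\bibitem{SS24}
M.~Sawhney and M.~Sellke, \emph{Free energy universality of spherical spin glasses}, arXiv preprint, 2024.

\bibitem{SSB05}
J.~Schenker and H.~Schulz-Baldes, \emph{Semicircle law and freeness for random matrices with symmetries or correlations}, Math. Res. Lett. \textbf{12} (2005).

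\bibitem{Sha23}
S.~Sharma, \emph{Dimension-free comparison estimates for suprema of some canonical processes}, arXiv:2312.14308.

\bibitem{Tal02}
M.~Talagrand, \emph{Gaussian averages, Bernoulli averages, and Gibbs' measures}, Random Structures Algorithms \textbf{21} (2002).

\bibitem{Tal06a}
M.~Talagrand, \emph{The Parisi formula}, Ann. of Math. (2) \textbf{163} (2006).

\bibitem{Tal06b}
M.~Talagrand, \emph{Free energy of the spherical mean field model}, Probab. Theory Related Fields \textbf{134} (2006).

\bibitem{Tro15}
J.~A.~Tropp, \emph{An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn. \textbf{8} (2015).

\end{thebibliography}
\end{document}
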